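\documentclass[12pt]{amsart}
\usepackage[paper=a4paper,left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\Rh}{\widehat R}
\newcommand{\one}{\mathbf 1}
\newcommand{\J}{\mathsf J}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Existence of constant-to-one codes]{Existence of constant-to-one codes between shifts of finite type}
\author{Claude}
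\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 37B10; Secondary 15B48, 19B10.}
\keywords{shift of finite type, open, constant-to-one, bi-closing, dimension module}

\begin{abstract}
For every $d\ge2$ we give necessary and sufficient conditions for the existence of a $d$-to-one code between two mixing shifts of finite type. The conditions concern only periodic points and dimension modules. Existence therefore depends only on the shift equivalence classes, which is false for $d=1$. As an application, mixing shifts of finite type are classified up to common constant-to-one extension by entropy and an arithmetic invariant of the Perron eigenvectors.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Finite-to-one open codes are the covering maps of symbolic dynamics. By the work of Hedlund \cite{Hed} and Nasu \cite{Nas}, the open, the constant-to-one and the bi-closing factor codes between irreducible shifts of finite type of equal entropy form a single class. Jung \cite{Jun1} determined what remains of this for sofic shifts and general shift spaces. These results describe such a code once it is given. Here we decide when there is one. Write $\Per(X)$ for the set of periodic points of $X$, and $\G_X$ for its dimension module over $\Z[t]$.

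\begin{thm}\label{thm:main}
Let $X$ and $Y$ be infinite mixing shifts of finite type and let $d\ge2$. There is a $d$-to-one code from $X$ onto $Y$ if and only if both of the following hold.
\begin{enumerate}
\item There is a $d$-to-one shift-commuting map from $\Per(X)$ onto $\Per(Y)$.
\item There are module homomorphisms $p:\G_X\to\G_Y$ and $\iota:\G_Y\to\G_X$ such that $p\iota=d$, the map $p$ is onto, and the cokernel of $\iota$ is torsion-free as a group. If $d=2$, we also require $\ker p=(2-\iota p)\G_X$.
\end{enumerate}
\end{thm}

No continuity is asked for in (1), which is only a condition on the numbers of periodic orbits. For $d=1$, conditions (1) and (2) say that $X$ and $Y$ are shift equivalent, and Kim and Roush \cite{KR} showed that this does not imply conjugacy. So the theorem cannot be extended to $d=1$. It shows that the obstruction to Williams' conjecture disappears in every higher degree.

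\begin{cor}\label{cor:se}
For $d\ge2$, the existence of a $d$-to-one code between two infinite mixing shifts of finite type depends only on their shift equivalence classes.
\end{cor}

When the entropy drops, open factor codes between irreducible shifts of finite type exist under Boyle's periodic point condition \cite{Boy,Jun2}. At equal entropy, Ashley \cite{Ash}, completing work of Boyle, Marcus and Trow \cite{BMT}, characterized the existence of right closing factor codes. Less was known for constant-to-one codes. If $Y$ is a full shift, one is produced by the state splitting method of Marcus \cite{Mar}. In general, Nasu \cite{Nas} found a necessary condition on Jordan forms, which is the rational version of (2).

Our second theorem concerns common extensions. Let $A$ be a primitive matrix with spectral radius $\lambda>1$, and choose positive left and right eigenvectors $l$ and $r$ with entries in $\Q(\lambda)$. Let $\mathcal L_A$ and $\mathcal R_A$ be the $\Z[1/\lambda]$-modules generated by the entries of $l$ and of $r$, and put $c_A=l\cdot r$.

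\begin{thm}\label{thm:comm}
For infinite mixing edge shifts $X_A$ and $X_B$ the following are equivalent.
\begin{enumerate}
\item Some irreducible shift of finite type has constant-to-one codes onto both.
\item They have the same entropy, and the eigenvectors can be chosen so that $\mathcal L_A=\mathcal L_B$, $\mathcal R_A=\mathcal R_B$ and $c_A/c_B\in\Q$.
\end{enumerate}
\end{thm}

This is the constant-to-one counterpart of Parry's finite equivalence theorem \cite{Par}, and a dynamical counterpart of Leighton's theorem on common finite covers of graphs \cite{Lei}. The classes of $\mathcal L_A$ and $\mathcal R_A$ are the ideal classes studied in \cite{BMT}. Example \ref{ex:golden} shows that they do not suffice. We do not claim that the common extension can be taken mixing.

The proof of Theorem \ref{thm:main} is by approximation. In Section \ref{sec:neg} we admit presentations with negative entries, so that presenting a shift becomes an open condition in a ring of integral power series. In Section \ref{sec:limit} we find presentations of $Y$ and $X$ which converge to a matrix and to a $d$-fold lift of it. The algebra of Section \ref{sec:small} then corrects the remaining error by arbitrarily small elementary operations. This needs spare coordinates, and so it needs $d\ge2$.

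The polynomial presentations and their moves are taken from \cite{BW}; see also \cite{BS}. Working inside an open set of positive matrices is the idea of the path methods of Kim and Roush \cite{BKR}. Power series were used to control positivity in \cite{KOR}, and our removal of loops follows the loops lemma of \cite{BBG}. General references are \cite{Kit,LM}.

Put $R=\Z[t]$. Inequalities between series or matrices are coefficientwise, and $[x]_{<m}$ is the part of $x$ of degree less than $m$. We write $Z^*=(I-Z)^{-1}$, $e_i$ for a unit row vector, $e_{ij}$ for a matrix unit, and $E_{ij}(y)=I+ye_{ij}$ for an elementary matrix. The column of ones is $\one$, and $\J=\one\one^T$. A \emph{row operation} adds to one row a combination of the others, and similarly for columns.

Let $P$ be a square matrix over $\Z_+[t]$ with $P(0)$ nilpotent. It describes a graph with an edge of length $m$ from $i$ to $j$ for each monomial $t^m$ in $P_{ij}$. The bi-infinite paths, with integer times attached to their vertices according to the lengths, form a shift of finite type $X_P$. For $P=tA$ this is the edge shift $X_A$. We say that $P$ \emph{presents} $X$ if $X_P\cong X$. If $o_n(X)$ is the number of orbits of length $n$, then
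\[
\delta_X:=\det(I-P)=\prod_n(1-t^n)^{o_n(X)} .
\]
The module $\G_X$ is the quotient of the row vectors by the rows of $I-P$. It is a torsion-free group of finite rank, $\delta_X$ annihilates it, and $t$ acts invertibly. For mixing shifts it is a complete invariant of shift equivalence. If $X$ is mixing with entropy $\log\lambda$, the right Perron eigenvector defines a functional $\omega:\G_X\to\mathbb R$ with $\omega(tz)=\omega(z)/\lambda$.

A \emph{marking} of a matrix $P$ is a column $x$ of generators of $\G_X$ for which the rows of $I-P$ are a basis of the relations. Row operations on $I-P$ preserve a marking, and replacing $I-P$ by $(I-P)V$ replaces $x$ by $V^{-1}x$. Markings also pass through state splittings and subdivisions of edges. In particular, all copies of an in-split vertex get the same generator.

Let $P$ be indexed by $\V$, and let $\Sigma=I\otimes\one$, with rows indexed by $\V\times\{1,\dots,d\}$. A matrix $\tilde P$ is a \emph{lift} of $P$ if
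\[
\tilde P\Sigma=\Sigma P\quad\text{and}\quad\Sigma^T\tilde P=P\Sigma^T .
\]
That is, all row and column sums of the block $(v,w)$ equal $P_{vw}$. Sums, products, inverses and truncations of lifts are lifts. If $\tilde P\ge0$, then by K\"onig's theorem each block is a sum of permutation matrices weighted by monomials, one for each edge of $P$. This gives a $d$-to-one code $X_{\tilde P}\to X_P$. Conversely, up to conjugacy of the domain and the range, every $d$-to-one code between irreducible shifts of finite type arises in this way with $P=tB$; see \cite{Nas} and \cite[\S4.3]{Kit}.

\begin{lem}\label{lem:push}
If $P$ and $P'$ are presentations, and $I-P'$ is obtained from $I-P$ by a row operation or a column operation over $R$, then $X_P\cong X_{P'}$.
\end{lem}
\begin{proof}
To \emph{push} an edge $e$ from $i$ to $j\ne i$ is to replace it by the concatenations $ee'$, where $e'$ runs over the edges leaving $j$. This adds a monomial multiple of row $j$ of $I-P$ to row $i$. Fusing each occurrence of $e$ with the next edge is a conjugacy.

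Suppose that row $i$ is changed, with coefficient vector $x$. Let $Z$ be the principal submatrix off $i$, and let $v,v'$ be the off-diagonal parts of row $i$ in $P,P'$. Then $vZ^*-v'Z^*=x$. Push off-diagonal edges out of $i$ until none of length less than $m$ is left. This adds the other rows with coefficients $[vZ^*]_{<m}$, respectively $[v'Z^*]_{<m}$. For $m>\deg x$ the two results coincide. Columns are treated by transposition, and the transposed move is called \emph{pulling}.
\end{proof}

\section{Presentations with negative entries}\label{sec:neg}

In this section we attach a shift to a matrix whose negative entries are dominated by a fixed nonnegative matrix $W$. We then show that this domination is an open condition.

For $W$ over $t\Z_+[t]$, let $\C_W$ be the set of row vectors $v$ over $t\Z[[t]]$ with $vW^*\ge0$. It is closed under addition and contains the nonnegative vectors. If $W\le W'$, then $\C_W\subset\C_{W'}$, because $W'^*=W^*(I+(W'-W)W'^*)$.

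A matrix $P$ over $tR$ is \emph{$W$-admissible} if the rows of $P-W$ lie in $\C_W$. In that case
\begin{equation}\label{eq:F}
P-W=F(I-W)+F'\qquad\text{with $F,F'$ over $t\Z_+[t]$.}
\end{equation}
Indeed, take $F=[(P-W)W^*]_{<m}$ with $m>\deg(P-W)$. Then $F'$ is the part of $FW$ of degree at least $m$. Let $X(P,W)$ be the shift presented by $\sm{F&F'\\ I&W}$.

\begin{lem}\label{lem:moves}
Up to conjugacy, $X(P,W)$ does not depend on the choice in \eqref{eq:F}. Moreover:
\begin{enumerate}
\item If $P,P'$ are $W$-admissible and $I-P$, $I-P'$ differ by a row operation, then $X(P,W)\cong X(P',W)$.
\item If $W\le W'$ and the rows of $P-W'$ lie in $\C_W$, then $X(P,W)\cong X(P,W')$. In particular $X(P,W)\cong X_P$ when $W\le P$.
\item Let $I-P'=(I-P)E_{ij}(y)$ with $y\in t\Z_+[t]$. If the rows of $P-W-ye_{ij}$ and of $P'-W-yWe_{ij}$ lie in $\C_W$, then $X(P,W)\cong X(P',W)$.
\item If $\tilde P,\tilde W$ are lifts of $P,W$ and $\tilde P$ is $\tilde W$-admissible, then there is a $d$-to-one code from $X(\tilde P,\tilde W)$ onto $X(P,W)$.
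\end{enumerate}
\end{lem}
\begin{proof}
We have
\[
(I-F,\,-F')=(0,\,I-P)-(I-F)(-I,\,I-W).
\]
So a change of $F$ alters each of the upper rows by a combination of the lower rows. Changing one row at a time and applying Lemma \ref{lem:push} proves the first claim. The same identity proves (1).

(2) Put $W''=W'-W$ and write $P-W'=F(I-W)+F'$ with $F,F'\ge0$. The two shifts are presented by
\[
\begin{pmatrix}F&F'+W''\\ I&W\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}F&F'+FW''\\ I&W'\end{pmatrix}.
\]
These differ by adding left columns to right columns, and we can change one column at a time. For the last claim note that $X(P,0)\cong X_P$ when $P\ge0$.

(3) Put $V=E_{ij}(y)$, $W_1=W+ye_{ij}$ and $W_2=W+yWe_{ij}$. Then $(I-W_1)V=I-W_2$. If $(F,F')$ satisfies \eqref{eq:F} for $(P,W_1)$, then $(F,F'V)$ satisfies it for $(P',W_2)$. The two presentations differ by a column operation, so $X(P,W_1)\cong X(P',W_2)$. Now apply (2) twice.

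(4) Use the same truncation in \eqref{eq:F} for both pairs. The first presentation is then a nonnegative lift of the second.
\end{proof}

Fix $0<\rho<1$. Let $\Rh$ be the ring of series $x\in\Z[[t]]$ with $\|x\|=\sum|x_n|\rho^n<\infty$, and give matrices the maximal row sum norm. As the coefficients are integers, an element of small norm is divisible by a high power of $t$. Hence a convergent sequence is eventually constant in each degree. Also, each small $x$ is a product $ab$, where $b$ is a power of $t$ and $\|a\|,\|b\|=O(\|x\|^{1/2})$.

A \emph{reservoir} on an index set $O\sqcup K$ is a matrix over $t\Z_+[t]$ of the form
\[
W=\begin{pmatrix}\Gamma&\beta\\0&0\end{pmatrix},\qquad\Gamma=\frac g{|O|}\J ,
\]
where the exponents in $g$ have greatest common divisor $1$, $g(\rho)\ge1$, and $\beta$ has no zero column. Interior points of $\C_W$ are understood among the vectors over $t\Rh$.

\begin{lem}\label{lem:interior}
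If $W$ is a reservoir, $o\in O$ and $m\ge1$, then every vector over $t\Rh$ in $t^me_o+\C_W$ is interior to $\C_W$. If $v$ is interior to $\C_\Gamma$, then $(v,0)$ is interior to $\C_W$.
\end{lem}
\begin{proof}
Let $g(\tau)=1$, so that $\tau\le\rho$. We have $\Gamma^*=I+\Gamma/(1-g)$. By the renewal theorem, the $n$th coefficient of each entry is $O(\tau^{-n})$, and is at least $c\tau^{-n}$ for large $n$, with $c>0$. Moreover
\begin{equation}\label{eq:Wstar}
vW^*=(v_O\Gamma^*,\ v_O\Gamma^*\beta+v_K).
\end{equation}
So each entry of $t^me_oW^*$ has $n$th coefficient at least $c'\tau^{-n}$ for large $n$. A small perturbation $\varepsilon$ contributes only in high degrees, and it contributes $O(\|\varepsilon\|\tau^{-n})$ in degree $n$. This proves the first claim. If $v$ is interior to $\C_\Gamma$, then $v-t^me_o\in\C_\Gamma$ for large $m$, and the second claim follows.
\end{proof}

A matrix $P$ over $t\Rh$ is \emph{strictly admissible} if all rows of $P-W$ are interior to $\C_W$. It is a \emph{$W$-limit of $X$} if, in addition, it is the limit of polynomial matrices $P_\nu$ with $X(P_\nu,W)\cong X$. A row operation over $t\Rh$ which leads from a $W$-limit of $X$ to a strictly admissible matrix leads to a $W$-limit of $X$. To see this, apply longer and longer truncations of the operation to $P_\nu$. The same holds for the column operation of Lemma \ref{lem:moves}(3) and for its inverse, if the rows named there are interior.

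A matrix over $t\Rh$ is \emph{accessible} for $X$ if it is a limit of presentations of $X$ over $t\Z_+[t]$.

\begin{lem}\label{lem:couple}
Let $X$ be irreducible and let $W$ be a reservoir. Suppose that $P^\circ=\sm{F&0\\ \alpha&Z}$ is accessible for $X$, that $F\ge\Gamma$, that $\alpha$ has no zero row, and that $I-Z$ is invertible over $\Rh$. If the rows of $F-\Gamma-\beta Z^*\alpha$ are interior to $\C_\Gamma$, then the matrix $P$ given by
\begin{equation}\label{eq:couple}
I-P=\begin{pmatrix}I&-\beta Z^*\\0&I\end{pmatrix}(I-P^\circ),\qquad P=\begin{pmatrix}F-\beta Z^*\alpha&\beta\\ \alpha&Z\end{pmatrix},
\end{equation}
is a $W$-limit of $X$. Its approximants come from those of $P^\circ$ by row operations.
\end{lem}
\begin{proof}
Lemma \ref{lem:interior} shows that $P$ is strictly admissible. Let $P_1=\sm{F_1&b\\ \alpha_1&Z_1}$ be a presentation of $X$ close to $P^\circ$. Put
\[
W_1=\begin{pmatrix}\Gamma&b\\0&Z_1\end{pmatrix}\le P_1,\qquad W_2=\begin{pmatrix}\Gamma&b+\beta\\0&Z_1\end{pmatrix}.
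\]
For large $m$ let $x=[\beta Z_1^*]_{<m}$ and $u=\beta Z_1^*-x$. Then $x(I-Z_1)=\beta-s$, where $0\le s\le sZ_1^*=u$. Subtract $x$ times the rows $K$ of $I-P_1$ from the rows $O$, and call the result $I-P_2$. Then
\[
P_2-W_2=\begin{pmatrix}v&-s\\ \alpha_1&0\end{pmatrix},\qquad v=F_1-\Gamma-x\alpha_1 .
\]
Put $\varphi=v\Gamma^*$. The upper rows of this matrix, multiplied by $W_1^*$ and by $W^*$, give
\[
(\varphi,\ \varphi bZ_1^*-u)\quad\text{and}\quad(\varphi,\ \varphi\beta-s).
\]
By hypothesis $\varphi\ge0$, and the $n$th coefficients of its entries are at least $c\tau^{-n}$ for large $n$, uniformly in large $m$. On the other hand $u\to0$ as $m\to\infty$. A column of $u$ is eventually zero unless its vertex can be reached from a cycle of $Z_1$. In that case irreducibility of $X$ shows that the vertex can be reached from $O$, so the corresponding column of $bZ_1^*$ is nonzero. Thus both displayed matrices are nonnegative for large $m$. By Lemma \ref{lem:moves},
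\[
X\cong X(P_1,W_1)\cong X(P_2,W_1)\cong X(P_2,W_2)\cong X(P_2,W).
\]
Finally $P_2\to P$ as $P_1\to P^\circ$ and $m\to\infty$.
\end{proof}

\section{Small corrections}\label{sec:small}

This section contains the algebra needed to turn an approximate lift into an exact one. We work with sequences indexed by $\nu$. The index is often omitted, and assertions are meant for large $\nu$.

A sequence is \emph{null} if it tends to $0$ in norm. A sequence $U_\nu\in\SL_n(R)$ is \emph{negligible} if $U_\nu$ is a product of elementary matrices whose partial products all tend to $I$, uniformly as $\nu\to\infty$. The number of factors may depend on $\nu$.

Negligible sequences form a group, and for $n\ge3$ it is normalized by $\SL_n(\Z)$. Indeed, the conjugate of $E_{ij}(x)$ by $E_{kl}(c)$ is a product of at most two small elementary matrices unless $(k,l)=(j,i)$. In that case first write $x=ab$ with $a,b$ small, and use $E_{ij}(ab)=[E_{ih}(a),E_{hj}(b)]$.

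\begin{lem}\label{lem:negl}
Let $P_\nu$ converge to a strictly admissible matrix, with $X(P_\nu,W)\cong X$. Multiplying $I-P_\nu$ on either side by a negligible sequence gives another such sequence.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:moves}(1) or (3) to each factor. On the right, first write $E_{ij}(y)=E_{ij}(y')E_{ij}(y'')^{-1}$, where $y'$ and $y''$ are the positive and negative parts of $y$.
\end{proof}

\begin{lem}\label{lem:gauss}
If $U\in\SL_n(\Rh)$ and $\eta=\|U-I\|$ is small, then $U$ is a product of boundedly many elementary matrices over $\Rh$ which are within $O(\eta^{1/2})$ of $I$. If $U\equiv I\pmod2$, the product stays congruent to $I$ when the entries of the factors are replaced by long truncations.
\end{lem}
\begin{proof}
Elements near $1$ are units of $\Rh$. So Gaussian elimination, with multipliers of size $O(\eta)$, reduces $U$ to a product of diagonal blocks $\operatorname{diag}(u,u^{-1})$. Write $u^{-1}=1-ab$ with $a,b$ small and $b$ a power of $t$. Then
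\[
\operatorname{diag}(u,u^{-1})=E_{12}(au)E_{21}(b)E_{12}(-a)E_{21}(-bu).
\]
If $U\equiv I\pmod 2$, then the multipliers, $a$ and $u-1$ are all even. The last claim follows.
\end{proof}

\begin{lem}\label{lem:rep}
Let $X$ be mixing with entropy $\log\lambda$. Suppose that $1/\lambda<\rho$, and that $\delta_X$ has no other zero in $|t|\le\rho$.
\begin{enumerate}
\item If $\delta_Xu_\nu$ is null, with $u_\nu\in\Rh$, then $u_\nu$ is null.
\item Let $x_\nu$ be columns of generators of $\G_X$, of fixed length, such that $\omega$ takes a fixed nonzero value on the first entry. If $z_\nu\in\G_X$ and $\omega(z_\nu)\to0$, then $z_\nu=u_\nu x_\nu$ for a null sequence of polynomial rows $u_\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider real series with the same norm. Division by $1-\lambda t$ is bounded on those vanishing at $1/\lambda$, and $\delta_X/(1-\lambda t)$ is invertible. This gives (1). Since $\delta_X(0)=1$, it also shows that an element of $\Rh$ vanishing at $1/\lambda$ lies in $\delta_X\Rh$.

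(2) Fix $\nu$ and write $z=ux$. The values at $1/\lambda$ of the relations among the entries of $x$ span the hyperplane orthogonal to $\omega(x)$, because $\lambda$ is a simple eigenvalue. They form a $\Z[1/\lambda]$-module, so they are dense in that hyperplane. Hence we may choose $u$ with $u(1/\lambda)$ arbitrarily close to $(\omega(z)/\omega(x_1))e_1$, and then $u(1/\lambda)\to0$ as $\nu\to\infty$.

Expansion in base $\lambda$ with bounded digits gives a null sequence $\varepsilon$ over $\Rh$ with $\varepsilon(1/\lambda)=u(1/\lambda)$. Subtract from $u$ the product of $\delta_X$ with a long truncation of $(u-\varepsilon)/\delta_X$. This does not change $ux$, and makes $u$ as close to $\varepsilon$ as we wish.
\end{proof}

We use the following case of Bass's stable range theorem \cite{Bas}. Over a commutative Noetherian ring of dimension at most one, a unimodular row can be changed, by adding combinations of its later entries to its first two, so that these two are unimodular.

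\begin{lem}\label{lem:sr}
Let $m\ge k+3$. Let $C_\nu\to(I,0)$ be polynomial $k\times m$ matrices, and let $B_\nu$ be a convergent sequence of polynomial matrices with $k$ rows. If $(C,B)$ is right invertible over $R$, then $(C+Bx)V=(I,0)$ for some null $x$ and negligible $V$.
\end{lem}
\begin{proof}
It suffices to reduce $C$ to $(I,0)$ by boundedly many operations, each adding a null multiple of a column of $(C,B)$ to another column of $C$.

Let $v$ be the first row of $C$. Since $v_1$ is a unit of $\Rh$, every residue class of $R$ modulo $v_1$ has representatives of arbitrarily small norm. The ring $R/(v_1)$ has dimension at most one. By Bass's theorem, operations on the second and third columns make $(v_1,v_2,v_3)$ unimodular.

Now every null $w$ equals $y_1v_1+y_2v_2+y_3v_3$ with null $y_i$. Indeed, choose $y_2,y_3$ null in the right classes modulo $v_1$, and solve for $y_1$. Write $v_1-1=ab$ with $a,b$ null. We can make $v_4=a$, then $v_1=1$, and then $v=e_1$.

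Subtract multiples of the first column of $C$ from $B$ so that the first row of $B$ vanishes. Operations with the new $B$ are composites of allowed ones. Delete the first row and column and use induction on $k$. Finally clear the null entries in the first column.
\end{proof}

\begin{prop}\label{prop:straight}
Let $|\V|=k\ge3$ and $d\ge2$. Let $C_\nu\to\Sigma$ and $C'_\nu\to\Sigma^T$ be polynomial matrices with $C'C=dI$. If $C$ is left invertible and $C'$ is right invertible over $R$, then there is a negligible $U$ with $UC=\Sigma$ and $C'=\Sigma^TU$.
\end{prop}
\begin{proof}
After an integral change of basis, we may replace $\Sigma$ by $\sm{I\\0}$ and $\Sigma^T$ by $(dI,I,0)$. The transpose of Lemma \ref{lem:sr}, with $B$ empty, reduces us to the case $C=\sm{I\\0}$. Then $C'=(dI,C'')$ with $C''\to(I,0)$. It is enough to find a null $x$ and a negligible $V$ with $(C''+dx)V=(I,0)$, because $\sm{I&xV\\0&V}$ fixes $C$. For $d\ge3$ they are given by Lemma \ref{lem:sr} with $B=dI$.

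Let $d=2$. Then $C''$ is square and is invertible modulo $2$. It suffices to find a negligible $V$ with $C''V\equiv I\pmod2$, and to take $x=(V^{-1}-C'')/2$. The inverse of $C''$ in $\SL_k(\mathbb F_2[t])$ is congruent to $I$ modulo $t^{2m}$, where $m\to\infty$. By Bass, Milnor and Serre \cite{BMS}, such a matrix lies in the normal subgroup generated by the elementary matrices with entries in $t^{2m}\mathbb F_2[t]$. By \cite{Tit}, it is then a product of elementary matrices with entries in $t^m\mathbb F_2[t]$. We lift the factors with coefficients $0$ and $1$, and insert a correction after each factor to keep the partial products near $I$.

Put $\eta=\rho^m$, and let $V'$ be the current product, with $\|V'-I\|=O(\eta)$. Take the matrix with coefficients $0$ and $1$ which is congruent to $V'$ modulo $2$, and divide its first row by its determinant. The result $V''\in\SL_k(\Rh)$ satisfies $V''\equiv V'\pmod2$ and $\|V''-I\|\le c\eta$, where $c$ depends only on $k$ and $\rho$. Apply Lemma \ref{lem:gauss} to $V''V'^{-1}$. It gives boundedly many polynomial elementary factors, within $O(\eta^{1/2})$ of $I$, whose product is congruent to $I$ and carries $V'$ to within $2c\eta$ of $I$. This is the correction. The bound $2c\eta$ is restored at each step, so the whole product is negligible.
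\end{proof}

\section{Extension in the limit}\label{sec:limit}

Throughout this section $X$ and $Y$ satisfy (1) and (2) of Theorem \ref{thm:main}. We construct a limit of $X$ which is a lift of a limit of $Y$.

By (1), $X$ has at most $d$ times as many points of each period as $Y$. By (2), $\delta_Y$ divides $\delta_X$. So the two shifts have the same entropy $\log\lambda$. After changing the signs of $p$ and $\iota$ if necessary, we normalize the Perron functionals so that $\omega(pz)=\omega(z)$.

\begin{lem}\label{lem:hub}
There are marked presentations of $X$ and $Y$ over $t\Z_+[t]$, each with a vertex $0$ which is reached from every vertex by a path of positive length, such that $p(x_0)=t^jy_0$ for some $j\in\Z$.
\end{lem}
\begin{proof}
For $Y$ take any vertex of a primitive graph. Let $X=X_A$ with $A$ primitive, and let $z_v$ be the generators at its vertices. A $p$-preimage of $y_0$ has positive $\omega$-value. So it has the form $t^s\sum n_vz_v$ with integers $n_v\ge0$.

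Choose $m$ so that all entries of $A^m$ exceed all $n_v$ and $X$ has an orbit of length $m$. The lexicographically least word of that orbit is a path $u$ which does not overlap itself. Pass to the graph whose vertices are the paths of length $m$, each marked by the generator at its endpoint. No path of length less than $m$ leads from $u$ back to $u$. So we can push the edges out of $u$ until they all have length $m$. For each $v$, more than $n_v$ of them end at vertices marked by $z_v$. Select $n_v$ of these, and out-split $u$ so that the selected edges leave a new vertex $0$. Then $x_0=t^m\sum n_vz_v$.
\end{proof}

Replacing $(p,\iota)$ by $(t^{-j}p,t^j\iota)$ and renormalizing $\omega$, we assume $p(x_0)=y_0$. We also add \emph{dummy} vertices, each with one edge to $0$ and no incoming edge. We arrange that the set $H$ of nonzero vertices for $Y$ contains at least two dummies, and at least as many as are needed to generate $\ker p$. We also arrange that the nonzero vertices for $X$ are indexed by $H\times\{1,\dots,d\}$, with all but the dummies lying in $H\times\{d\}$.

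Write the presentation of $X$ as $\sm{a&b\\c&Z}$. Let $X_0$ be the proper subshift presented by $Z$, and let $f^X=a+bZ^*c$ be the series of first returns to $0$. Then $\delta_X=(1-f^X)\det(I-Z)$. Define $Y_0$ and $f^Y$ in the same way. Choose $\mu<\lambda$ which exceeds $\sqrt\lambda$, the growth rates of $X_0$ and $Y_0$, and the moduli of all other eigenvalues of $X$ and $Y$. From now on $1/\lambda<\rho<1/\mu$.

If $\phi\ge0$ is a series with $\phi_n>0$, then \emph{removing a loop} of length $n$ replaces $\phi$ by $(\phi-t^n)/(1-t^n)$. This divides $1-\phi$ by $1-t^n$. It lowers $\phi_n$ by one and lowers no other coefficient.

\begin{lem}\label{lem:count}
There is a nonnegative $f\in d\,t\Rh$, with $f(1/\lambda)=1$ and $f_n>0$ for all large $n$, which has the following property. For each large $N$ there are a finite set $T$, lengths $n_\gamma$ and $d\times d$ permutation matrices $\pi_\gamma$ for $\gamma\in T$, and series $\phi^X,\phi^Y$ obtained from $f^X,f^Y$ by removing finitely many loops, such that:
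\begin{enumerate}
\item the loops removed from $f^Y$, together with the orbits of $Y_0$ shorter than $N$, have the lengths $n_\gamma$, $\gamma\in T$;
\item the loops removed from $f^X$, together with the orbits of $X_0$ shorter than $N$, have the lengths $jn_\gamma$, one for each $j$-cycle of each $\pi_\gamma$;
\item $\phi^X\equiv\phi^Y\equiv f\pmod{t^N}$, and $(1-\phi^X)/(1-f)$ and $(1-\phi^Y)/(1-f)$ are units of $\Rh$ which tend to $1$ as $N\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $c\ge1$ so that $c\mu^n$ bounds each of
\[
o_n(X_0),\qquad o_n(Y_0),\qquad|o_n(X)-o_n(Y)|,\qquad d\sum_{m\le n/2}o_m(Y).
\]
Put $C=4c$ and fix a large $N_1$. At stage $n=1,2,\dots$ we remove $a_n$ loops of length $n$ from the series of $Y$, leaving $f_n$ of them. For $n<N_1$ we remove all. For $n\ge N_1$ we choose $C\mu^n\le a_n<C\mu^n+d$ so that $d$ divides $f_n$.

This is possible, and it leaves $f_n\ge C\mu^n$. Indeed, for $N_1\le n<2N_1$ the number of loops available is $o_n(Y)-o_n(Y_0)\ge\lambda^n/2n$. For $n\ge2N_1$, each removal at stage $n-N_1$ created at least $f_{N_1}$ loops of length $n$. So at least $C^2\mu^n$ are available.

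Put
\[
q_n=a_n+o_n(Y_0),\qquad q_n'=q_n+o_n(X)-o_n(Y),\qquad a_n'=q_n'-o_n(X_0).
\]
For $n<N_1$ we have $q_n=o_n(Y)$, $q'_n=o_n(X)$ and $a'_n\ge0$. For $n\ge N_1$ we have $q_n\le o_n(Y)$ and $a_n'\ge\mu^n$. These three sequences are $O(\mu^n)$, and
\begin{equation}\label{eq:f}
1-f=\frac{\delta_Y}{\prod(1-t^n)^{q_n}}=\frac{\delta_X}{\prod(1-t^n)^{q'_n}} .
\end{equation}
Hence $f\in\Rh$ and $f(1/\lambda)=1$. We can also remove $a'_n$ loops from the series of $X$ at each stage $n$, since by \eqref{eq:f} there are $f_n+a_n'$ available.

Take $q_n$ symbols $\gamma$ of length $n_\gamma=n$ for each $n$. We choose the $\pi_\gamma$ so that, for each $n$, exactly $q'_n$ of their cycles satisfy $jn_\gamma=n$, where $j$ is the length of the cycle. For $n_\gamma<N_1$ the symbols correspond to the orbits of $Y$, and condition (1) of the theorem supplies the permutations. For $n\ge N_1$, the earlier choices prescribe the total number $s_n$ of fixed points of the $q_n$ permutations of length $n$. We have
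\[
|s_n-q_n|\le2c\mu^n\le q_n/2\quad\text{and}\quad q_n\ge2d .
\]
If $d\ge3$, take $\lfloor s_n/d\rfloor$ identities, fewer than $d$ permutations with exactly one fixed point, and $d$-cycles for the rest.

If $d=2$, it suffices to see that $s_n$ is even. For both permutations $\pi$ we have $\det(I-t^m\pi)\equiv(1-t^m)^2\pmod2$. So $\delta_X\equiv\delta_Y^2$ by condition (1). As $f$ is even, \eqref{eq:f} gives $\prod(1-t^m)^{q_m'}\equiv\prod(1-t^m)^{2q_m}$. Modulo $2$ and $t^{n+1}$, the right side is $\prod_{n_\gamma<n}\det(I-t^{n_\gamma}\pi_\gamma)$, and the left side is this product times $(1-t^n)^{s_n}$. Hence $s_n$ is even.

Let $T=\{\gamma:n_\gamma<N\}$, and let $\phi^Y$ be the series of $Y$ after the stages below $N$. For $X$ we perform the stages below $N$. We must then remove one more loop for each cycle with $\gamma\in T$ and $jn_\gamma\ge N$. This calls for at most $c\mu^n$ loops of each length $n$ with $N\le n<dN$.

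These loops are available. For large $N$ we can write each such $n$ as
\[
n=s+m_1+\dots+m_h,\qquad N_1\le s<m_1<\dots<m_h<N,\qquad s+m_1\ge N.
\]
Start from the $f_s$ surviving loops of length $s$. The removals at the stages $m_1,\dots,m_h$ produce at least $f_sa'_{m_1}\cdots a'_{m_h}\ge C\mu^n$ loops of length $n$, and the intermediate loops are too long to be removed. This defines $\phi^X$. Finally, (3) follows from \eqref{eq:f}, since all the exponents are $O(\mu^n)$.
\end{proof}

The next lemma is stated for $X$. It holds for $Y$ with the same proof.

\begin{lem}\label{lem:normal}
Fix a sufficiently large $\ell$. For each large $N$, and then for each sufficiently large $\ell'$, a matrix of the form
\[
\begin{pmatrix}\phi^X&0&0\\ t^\ell\one&S&0\\ t^{\ell'}\one&0&D\end{pmatrix}
\]
is accessible for $X$. The first two blocks are indexed by the original vertices, and $S\to0$ as $N\to\infty$. The graph of $D$ is a disjoint union of cycles, with the lengths listed in Lemma \ref{lem:count}, subdivided in any prescribed way. The markings of the approximants keep $x_0$, and change the other original generators only by multiples of $x_0$.
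\end{lem}
\begin{proof}
Subdivisions and in-splittings preserve accessibility. So do the following two operations.

(a) A row or column operation with nonnegative coefficients in $t\Rh$, provided its result is nonnegative. Apply it to an approximant, after truncating the coefficients at a degree up to which the approximant agrees with the limit. The result agrees with a nonnegative matrix up to that degree, and nothing is subtracted in higher degrees.

(b) Removal of a loop at a vertex $i$. If row $i$ is $t^ne_i+v$ with $v\ge0$, replace it by $v/(1-t^n)$, and add a vertex $\gamma$ with row $t^ne_\gamma+v$. In an approximant, in-split $i$ so that $\gamma$ receives only the loop. Then push the edge from $i$ to $\gamma$ more and more often.

First use (a) to turn row $0$ into $(f^X,0)$. Next, for $n=1,\dots,N-1$, push every off-diagonal edge of length $n$ in the block $Z$, and remove every loop of length $n$ in that block. This multiplies the corresponding rows by a matrix $U\ge0$. It leaves a block $S\ge0$ divisible by $t^N$, with $U(I-Z)=I-S$. Thus $U=Z^*-SZ^*$, and
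\[
0\le S\le SZ^*\le Z^*-[Z^*]_{<N}.
\]
So $S\to0$. Comparing determinants, we see that $o_n(X_0)$ loops of length $n$ were removed. Now remove the prescribed loops at $0$, and subdivide the loops at the new vertices.

No edge enters a new cycle from outside. Push the edges leaving it through the block $S$, so that they end at $0$. There is at least one such edge, because $I$ minus the current matrix annihilates a positive vector at $t=1/\lambda$. Pushing through $0$ produces as many as we wish. Pulling these back along the cycle gives every vertex of the cycle an edge to $0$. The matrix is now $\sm{\phi^X&0\\h&S\oplus D}$, and no entry of $h$ is zero.

Let $\ell_j=\ell$ for the original vertices $j$, and $\ell_j=\ell'$ for the new ones. Add $[h_j/(1-\phi^X)]_{<\ell_j}$ times row $0$ to row $j$. This makes $h_j\ge t^{\ell_j}$, provided the coefficient of $t^{\ell_j}$ in $h_j/(1-\phi^X)$ is positive, which is true for all large exponents. For an original vertex this series agrees with $(Z^*c)_j/(1-f)$ modulo $t^N$. So $\ell$ can be fixed before $N$.

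Finally put $\alpha_j=t^{\ell_j}$, and add the other columns to column $0$ with coefficients $(S\oplus D)^*(h-\alpha)$. This replaces $h$ by $\alpha$. All the column operations used have changed only column $0$, which gives the claim on markings.
\end{proof}

Put $\V_0=\{0\}\cup H$ and $\V=\V_0\cup T$.

\begin{prop}\label{prop:limit}
For suitable $N$ there are a reservoir $W$ on $\V$, a reservoir $\tilde W$ which lifts $W$, a $W$-limit $Q$ of $Y$, and a $\tilde W$-limit $\tilde Q$ of $X$ which lifts $Q$. The approximants have markings $y$ and $x$ with the following properties.
\begin{enumerate}
\item The entry of $y$ at $0$ is $y_0$, and the entries of $x$ over $0$ all equal $x_0$.
\item The entries of $y$ in $\V_0$ generate $\G_Y$, and those at the dummies lie in $Ry_0$.
\item The entries of $x$ in $\V_0\times\{d\}$ generate $\G_X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ be a long truncation of $f$, so that $g(\rho)\ge1$ and its exponents are coprime. Put $\tilde\Gamma=g\J/d$. Choose $\ell$ for Lemma \ref{lem:normal} so large that the rows of
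\[
(f-g)\J/d-|H|t^{2\ell}I
\]
are interior to $\C_{\tilde\Gamma}$, and $f-g-|H|t^{2\ell}$ is interior to $\C_g$. This is possible by Lemma \ref{lem:interior}. Let $\alpha_H,\alpha_T$ be the columns with constant entries $t^\ell,t^{\ell'}$, and let $\beta=(\alpha_H^T,\alpha_T^T)$. Define $W$ by $(g,\beta)$ and $\tilde W$ by $(\tilde\Gamma,\beta\otimes I)$. We will take $N$ large, and $\ell'$ much larger than $N$.

Apply Lemma \ref{lem:normal} to both shifts. For $X$, subdivide the cycles so that their matrix is $\tilde D=\bigoplus t^{n_\gamma}\pi_\gamma$, and in-split $0$ into $d$ copies. Send the edge from a vertex $(v,a)$ to the copy $a$, and distribute the loops shorter than $N$ evenly. We obtain accessible matrices
\[
Q^\circ=\begin{pmatrix}\phi^Y&0&0\\ \alpha_H&S'&0\\ \alpha_T&0&D\end{pmatrix},\qquad
P^\circ=\begin{pmatrix}\one\psi&0&0\\ \alpha_H\otimes I&S&0\\ \alpha_T\otimes I&0&\tilde D\end{pmatrix}.
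\]
Here $D=\operatorname{diag}(t^{n_\gamma})$, and $\psi$ is a row with sum $\phi^X$ such that $\one\psi\to f\J/d$ as $N\to\infty$.

Let $\tilde Q^\circ$ be obtained from $P^\circ$ by replacing $S$ with $S'\otimes I$, and $\one\psi$ with
\[
F=[f]_{<N}\J/d+(\phi^Y-[f]_{<N})I .
\]
This is a lift of $Q^\circ$. We have
\begin{equation}\label{eq:UV}
I-\tilde Q^\circ=(U_1\oplus U_2\oplus I)(I-P^\circ)V .
\end{equation}
Here $V$ adds the middle columns to the first ones with coefficients $(S^*-(S'\otimes I)^*)(\alpha_H\otimes I)$, and
\[
U_1=(I-F)(\one\psi)^*=I-F+\frac{1-\phi^Y}{1-\phi^X}\,\one\psi,\qquad U_2=(I-S'\otimes I)S^* .
\]
All three matrices have entries in $\Rh$ and tend to $I$ as $N\to\infty$.

Next we adjust the determinant. Put $\theta=\det(U_1\oplus U_2)^{-1}$, and multiply $I-F$ on the left by
\[
\begin{cases}
I+(\theta-1)(e_1-e_2)^T(e_1-e_3)&\text{if }d\ge3,\\[2pt]
I+\tfrac12(\theta-1)(e_1-e_2)^T(e_1-e_2)&\text{if }d=2.
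\end{cases}
\]
When $d=2$ the element $\theta-1$ is even, since $\det(I-\tilde Q^\circ)\equiv\delta_Y^2\equiv\delta_X\pmod2$. The displayed matrix is a lift of $1$, has determinant $\theta$, and tends to $I$. So we may assume that $\det(U_1\oplus U_2)=1$ in \eqref{eq:UV}.

Apply formula \eqref{eq:couple} to $Q^\circ,P^\circ,\tilde Q^\circ$, and call the results $Q,P,\tilde Q$. Then $\tilde Q$ lifts $Q$. By Lemma \ref{lem:couple}, $Q$ is a $W$-limit of $Y$ and $P$ is a $\tilde W$-limit of $X$. Call the indices over $\V_0$ the \emph{main} ones. With respect to the splitting into main indices and indices over $T$,
\begin{equation}\label{eq:path}
I-\tilde Q=\begin{pmatrix}I&*\\0&I\end{pmatrix}(U\oplus I)(I-P)V .
\end{equation}
The matrix $U$ has fixed size and determinant $1$, does not depend on $\ell'$, and tends to $I$ as $N\to\infty$.

It remains to carry out \eqref{eq:path} through strictly admissible matrices. The difficulty is that $T$ grows with $N$, so we need a margin independent of $N$. Let $W_0$ be the main block of $\tilde W$. It does not depend on $N$. The main blocks of $P$ and $\tilde Q$ tend to a common matrix $P_\infty$, and by the choice of $\ell$ the rows of $P_\infty-W_0$ are interior to $\C_{W_0}$. So there is $\varepsilon>0$, independent of $N$, with the following property. If $v$ is one of these rows, and $\xi,\eta$ have norm less than $\varepsilon$, then
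\begin{equation}\label{eq:margin}
\bigl(v+\xi,\ \eta(\alpha_T^T\otimes I)\bigr)\ \text{ is interior to }\C_{\tilde W}.
\end{equation}
To see this, let $\bar\eta$ be the vector of absolute values of the coefficients of $\eta$, placed on the copies of $0$. Formula \eqref{eq:Wstar} shows that $(\bar\eta,\eta(\alpha_T^T\otimes I))\in\C_{\tilde W}$. For small $\varepsilon$ and some fixed $m$, the remainder $v+\xi-\bar\eta$ lies in $t^me_o+\C_{W_0}$. Now Lemma \ref{lem:interior} gives \eqref{eq:margin}.

Write $V$ as a bounded product of small matrices $E_{ij}(y)^{\pm1}$ with $y\ge0$, and factor $U$ by Lemma \ref{lem:gauss}. Apply these factors to $I-P$ one at a time. The rows over $T$ do not change, and they are interior by Lemma \ref{lem:interior}. For large $N$, all the other rows that have to be checked, including those named in Lemma \ref{lem:moves}(3), have the form \eqref{eq:margin}. So every step gives a $\tilde W$-limit of $X$.

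The last factor of \eqref{eq:path} can be applied one row at a time, since admissibility is a condition on single rows and $\tilde Q$ is strictly admissible. Thus $\tilde Q$ is a $\tilde W$-limit of $X$. The factor $V$ changes the generators only by multiples of $x_0$, so (1)--(3) follow from Lemma \ref{lem:normal}.
\end{proof}

\section{Main Theorems}\label{sec:main}

We now correct the approximants of Proposition \ref{prop:limit}, first in their generators and then in their relations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a $d$-to-one code exists. Its restriction to the periodic points gives (1). After recoding, $X=X_A$ and $Y=X_B$, where $A$ is a lift of $B$. Multiplication by $\Sigma$ and by $\Sigma^T$ induces $p$ and $\iota$. Clearly $p\iota=d$ and $p$ is onto. The cokernel of $\iota$ is the dimension module of the map induced by $A$ on the free group $\Z^{kd}/\Z^k\Sigma^T$, where $k$ is the size of $B$. So it is torsion-free. The kernel of $p$ is the image of the kernel of $\Sigma$, and for $d=2$ the latter is the image of $2-\Sigma\Sigma^T$. This gives (2).

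Conversely, assume (1) and (2). Let $P_\nu\to\tilde Q$ and $Q_\nu\to Q$ be the approximants of Proposition \ref{prop:limit}, with markings $x$ and $y$. Put $M=I-P_\nu$ and $M'=I-Q_\nu$.

First we construct a column $x'$ over $\G_X$ such that
\begin{equation}\label{eq:mark}
p(x')=\Sigma y,\qquad\Sigma^Tx'=\iota(y).
\end{equation}
Choose $\kappa_v\in\ker p$ which generate $\ker p$ and vanish unless $v$ is a dummy. Let $x'_{(v,1)}$ be a $p$-preimage of $y_v$. At a dummy we have $y_v=w_vy_0$ with $w_v\in R$, and we take $x'_{(v,1)}=w_vx'_{(0,1)}+\kappa_v$. Put $x'_{(v,a)}=x'_{(v,1)}+\kappa_v$ for $1<a<d$, and define $x'_{(v,d)}$ by the second equation of \eqref{eq:mark}. The first equation then holds because $p\iota=d$.

The entries of $x'$ in $\V_0\times\{1\}$ generate $\G_X$. Also, the differences $x'_{(v,a)}-x'_{(v,b)}$ generate $\ker p$. For $d\ge3$ they include the $\kappa_v$. For $d=2$ they are $\pm(2-\iota p)x'_{(v,1)}$, and we use the extra condition in (2).

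The matrices $I-\tilde Q$ and $I-Q$ have corank one at $t=1/\lambda$, and $\Sigma$ maps the kernel of the second to the kernel of the first. The vectors $\omega(x)$ and $\omega(y)$ lie in the kernels of $M$ and $M'$ at $1/\lambda$, and $\omega(x_0)=\omega(y_0)$. Hence $\omega(x)-\omega(x')=\omega(x)-\Sigma\omega(y)\to0$.

By Lemma \ref{lem:rep}(2), we can turn $x$ into $x'$ outside $\V_0\times\{d\}$ by adding null combinations of the entries in $\V_0\times\{d\}$. We then correct those entries by null combinations of the entries in $\V_0\times\{1\}$. This multiplies $M$ on the right by a negligible sequence. By Lemma \ref{lem:negl}, we may therefore assume $x=x'$.

By \eqref{eq:mark}, the rows of $M\Sigma$ are relations for $y$, and the rows of $M'\Sigma^T$ are relations for $x$. So there are polynomial matrices $C$ and $C'$ with
\[
M\Sigma=CM',\qquad M'\Sigma^T=C'M .
\]
It follows that $C'C=dI$. Since $\tilde Q$ lifts $Q$, we have $\delta_YC=M\Sigma\operatorname{adj}M'\to\delta_Y\Sigma$. Thus $C\to\Sigma$ by Lemma \ref{lem:rep}(1). Likewise $C'\to\Sigma^T$.

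The matrix $C$ is left invertible. Indeed, let $w$ be a relation for $y$, and choose $u$ with $u\Sigma=w$. Then $ux\in\ker p$, so $ux=u'x$ for some $u'$ with $u'\Sigma=0$. Hence $u-u'$ is a relation for $x$ which maps to $w$.

The matrix $C'$ is right invertible. Put $k=|\V|$. Since $\iota$ is injective, the snake lemma identifies the cokernel of $C'$ with the kernel of the surjection
\[
R^{kd}/R^k\Sigma^T\longrightarrow\G_X/\iota\G_Y .
\]
The source is free. The target has no $\Z$-torsion, and every maximal ideal of $R$ contains a prime integer. So the target has positive depth at every maximal ideal in its support. As $R$ is regular of dimension two, the Auslander--Buchsbaum formula shows that the target has projective dimension at most one. Thus the cokernel of $C'$ is projective, and $C'$ splits.

Proposition \ref{prop:straight} now gives a negligible $U$ with $UC=\Sigma$ and $C'=\Sigma^TU$. Then
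\[
(UM)\Sigma=\Sigma M',\qquad\Sigma^T(UM)=M'\Sigma^T .
\]
So $P'=I-UM$ is a lift of $Q_\nu$. For large $\nu$ we have $X(P',\tilde W)\cong X$ by Lemma \ref{lem:negl}, and $X(Q_\nu,W)\cong Y$. Lemma \ref{lem:moves}(4) gives the code.
\end{proof}

Corollary \ref{cor:se} follows, because shift equivalence preserves $\G_X$ and the numbers $o_n(X)$.

For the second theorem we use a result of Handelman \cite{Han1,Han2}. If an integral matrix has a simple eigenvalue $\lambda>1$ which exceeds the moduli of all its other eigenvalues, then it is shift equivalent over $\Z$ to an integral matrix whose large powers are strictly positive.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Condition (2) defines an equivalence relation. It holds for shift equivalent matrices, since a shift equivalence carries eigenvectors to eigenvectors which generate the same modules and, after scaling by a power of $\lambda$, have the same product. It holds for a primitive matrix and a primitive lift, since the eigenvectors lift and $l\cdot r$ is multiplied by $d$. Passing to a power changes none of $\mathcal L_A,\mathcal R_A,c_A$.

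Now let $Z$ be a common extension, of period $q$. A cyclic component of $Z$ is mixing under $\sigma^q$. It is open and closed in $Z$, so it is an open, hence constant-to-one, extension of the $q$th powers of both shifts. This proves that (1) implies (2).

Assume (2), and write $X=X_A$, $Y=X_B$ and $\mathcal R=\mathcal R_A=\mathcal R_B$. Both functionals $\omega$ have image $\mathcal R$. The space $\G_X\otimes\Q$ has a unique summand on which $t^{-1}$ has the minimal polynomial of $\lambda$. We call it the Perron summand. The functional $\omega$ maps it isomorphically onto $\Q(\lambda)$, with inverse
\[
s_X(\xi)=\bigl(\Tr(\xi l_v/c_A)\bigr)_v .
\]
Put $\mathcal N_X=\{\xi:s_X(\xi)\in\G_X\}$. Then $\xi\in\mathcal N_X$ if and only if, for each $\eta\in\mathcal L_A$, the number $\Tr(\lambda^n\xi\eta/c_A)$ is an integer for all large $n$. So $\mathcal N_X/c_A$ depends only on $\mathcal L_A$. Also, $\mathcal N_X$ contains an integral multiple of $\mathcal R$, because the Perron projection is a rational matrix. The same holds for $Y$. By (2) we can choose integers $d_X,d_Y\ge3$ with
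\[
d_X\mathcal N_X=d_Y\mathcal N_Y,\qquad d_X\mathcal R\subset\mathcal N_Y,\qquad d_Y\mathcal R\subset\mathcal N_X .
\]

Let $G=\{(x,y)\in\G_X\times\G_Y:\omega(x)=\omega(y)\}$, and define maps into $G$ by
\[
j_X(x)=\bigl(d_Xx,\ s_Y(d_X\omega(x))\bigr),\qquad j_Y(y)=\bigl(s_X(d_Y\omega(y)),\ d_Yy\bigr).
\]The sum $G_0$ of their images has full rank, so $E=G/G_0$ is finite. Let $\Z[E]$ be the free abelian group on the set $E$, with $t$ permuting the basis. Put
\[
G'=\{(z,h)\in G\times\Z[E]:z\text{ and }h\text{ have the same image in }E\}.
\]
The projection $p_X:G'\to\G_X$ is onto, and $\iota_X=(j_X,0)$ satisfies $p_X\iota_X=d_X$.

The cokernel of $\iota_X$ is torsion-free. To see this, suppose that a nonzero multiple of $(z,h)$ lies in the image. Then $h=0$, so $z=j_X(x)+j_Y(y)$. The element $y$ must lie in the Perron summand. As $d_Y\mathcal N_Y=d_X\mathcal N_X$, it follows that $j_Y(y)$ lies in the image of $j_X$, and so does $z$. The same statements hold for $Y$.

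The module $G'$ is finitely generated and torsion-free as a group, and $t^{-1}$ satisfies a monic integral polynomial on it. So it is the dimension module of an integral matrix. The eigenvalue $\lambda$ of this matrix is simple, and all the others are smaller in modulus. By Handelman's theorem, for each large $q$ there is a mixing shift of finite type $Z_q$ whose module is $G'$, with $t^q$ in place of $t$. Thus condition (2) of Theorem \ref{thm:main} holds for $Z_q$ and $(X,\sigma^q)$ with $d=d_X$.

For some $\mu<\lambda$, both of these shifts have $\lambda^{qn}/n+O(\mu^{qn})$ orbits of length $n$, uniformly in $q$ and $n$. So for large $q$, the choice of permutations in the proof of Lemma \ref{lem:count} can be made at every length $n\ge1$, now for all orbits of $(X,\sigma^q)$. This gives condition (1).

Hence there is a $d_X$-to-one code $\varphi:Z_q\to(X,\sigma^q)$. The tower of height $q$ over $Z_q$ is an irreducible shift of finite type, and $(z,j)\mapsto\sigma^j\varphi(z)$ is a constant-to-one code from it onto $X$. In the same way the tower maps onto $Y$.
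\end{proof}

\section{Examples}\label{sec:examples}

We give three examples. The first makes Theorem \ref{thm:main} explicit for full shifts. The other two compare the relation of Theorem \ref{thm:comm} with conjugacy and with closing codes.

\begin{exam}
Let $Y$ be the full $n$-shift, and let $X_A$ be mixing with entropy $\log n$. Take the eigenvectors $l$ and $r$ to be integral, each with coprime entries. Here $\G_Y=\Z[1/n]$. Up to units of this ring, the only surjection $p$ is $\omega$, and the only embedding $\iota$ with torsion-free cokernel sends $1$ to the class of $l$. So for $d\ge3$ there is a $d$-to-one code $X_A\to Y$ exactly when $d/(l\cdot r)$ is a unit of $\Z[1/n]$ and condition (1) holds.
\end{exam}

\begin{exam}
Let $X$ and $X'$ be the mixing shifts of \cite{KR}, which are shift equivalent but not conjugate. By Corollary \ref{cor:se}, for each $d\ge2$ they have exactly the same mixing $d$-to-one extensions, and the same $d$-to-one factors of finite type.
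\end{exam}

\begin{exam}\label{ex:golden}
Let $Y$ and $X$ be presented by the $1\times1$ matrices $t+t^2$ and $t+t^3+t^4$. Since
\[
1-t-t^3-t^4=(1-t-t^2)(1+t^2),
\]
both have entropy $\log\lambda$, where $\lambda$ is the golden mean. Let $a$ and $b$ be the loops of $Y$, of lengths $1$ and $2$. Sending the loops of $X$ to $a,ba,bb$ gives a right closing factor code $X\to Y$. Sending them to $a,ab,bb$ gives a left closing one.

Normalize the eigenvectors to equal $1$ at the base vertex. Then all four modules equal $\Z[\lambda]$. For a loop polynomial $\phi$ the product $l\cdot r$ is $\lambda^{-1}\phi'(1/\lambda)$. So the ratio of the two products is $1+\lambda^{-2}$, which has norm $5$. Rescaling the eigenvectors so that the modules still agree changes this ratio by a unit of $\Z[\lambda]$, and a rational number has square norm. So condition (2) of Theorem \ref{thm:comm} fails, and $X$ and $Y$ have no common irreducible constant-to-one extension of finite type.
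\end{exam}

\end{document}
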